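\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\widetilde X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}

\title{A short proof of the cone conjecture for Enriques manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the Morrison--Kawamata cone conjecture for every Enriques manifold from the known case of its universal cover, by a pigeonhole argument on the conjugates of the deck group. The argument is the same for the nef and the movable cone, and needs no description of either. With one more lemma, it shows that the conjecture descends along any finite Galois \'etale cover.
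\end{abstract}

\maketitle

\section{Introduction}

Enriques manifolds, introduced in \cite{BNWS,OS}, are to irreducible holomorphic symplectic (IHS) manifolds what Enriques surfaces are to K3 surfaces. They are the quotients $X=\X/G$ of an IHS manifold $\X$ by a non-trivial finite group $G$ acting freely. The order of $G$ is the \emph{index} of $X$. The canonical class of $X$ is torsion, and both $X$ and $\X$ are projective \cite[Corollary~2.7]{OS}.

Such manifolds fall under the following conjecture of Morrison \cite{Mor} and Kawamata \cite{Kaw}. For a closed convex cone $C$, write $C^+$ for the convex hull of its rational points. A \emph{fundamental domain} for a group $\Gamma$ acting linearly on $C^+$ is a cone $D$ such that $\Gamma\cdot D=C^+$, and such that $D$ and $\gamma D$ have disjoint interiors whenever $\gamma\in\Gamma$ acts non-trivially.

\begin{conj}[Cone conjecture]\label{conj}
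Let $X$ be a complex projective manifold with $K_X\equiv0$. Each of the following actions has a rational polyhedral fundamental domain:
\begin{enumerate}
\item the action of $\Aut(X)$ on $\Nef(X)^+$;
\item the action of $\Bir(X)$ on $\Mov(X)^+$.
\end{enumerate}
\end{conj}

The known cases include surfaces \cite{Ste,Nam,Kaw}, abelian varieties \cite{Pre} and IHS manifolds \cite{Mar,AV1,AV2}. In view of the Beauville--Bogomolov decomposition, Pacienza and Sarti \cite{PS} ask whether the conjecture passes from a finite \'etale cover to its base. They prove it for an Enriques manifold when $G$ acts trivially on $\Pic(\X)$ \cite[Theorem~1.2]{PS}. They then check this condition for very general Enriques manifolds of prime index, for very general deformations of the known examples of index~$4$, and for certain indices when $\X$ is of $K3^{[n]}$ or Kummer type \cite[Theorem~1.3]{PS}. Both of their theorems are contained in the next one, first obtained by Gachet \cite[Theorem~1.4]{Gac}. The purpose of this note is to give it a simpler proof.

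\begin{thm}\label{thm:main}
Both items of Conjecture~\ref{conj} hold for every Enriques manifold.
\end{thm}

The proof uses so little about $\X$ that, with one additional lemma, it answers the general question for Galois covers. We have not found the resulting statement in the literature; it is the smooth \'etale case of \cite[Question~1.3]{Gac}, together with its analogue for nef cones.

\begin{thm}\label{thm:etale}
Let $G$ be a finite group acting freely on a complex projective manifold $\X$ with $K_{\X}\equiv0$. If an item of Conjecture~\ref{conj} holds for $\X$, then the same item holds for $\X/G$.
\end{thm}

Here is the proof of Theorem~\ref{thm:main} in outline. Let $D$ be a Dirichlet domain for the nef or movable cone $C$ of $\X$. Only finitely many transformations fix a point of $D$ interior to $C$. If a translate $\gamma D$ contains a $G$-invariant interior point of $C$, then $\gamma^{-1}G\gamma$ consists of such transformations. This confines $\gamma$ to finitely many cosets of the centralizer of $G$. So, up to that centralizer, finitely many translates of $D$ cover the interior of the $G$-invariant part of $C$. This part is the corresponding cone of $X$, and the centralizer acts on $X$. A lemma of Looijenga turns the covering into a fundamental domain.

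Like \cite{PS} and \cite{Gac}, we start from the cone conjecture for $\X$. The difference lies in the descent. Pacienza and Sarti use the Hodge isometries of the transcendental lattice, and they verify their hypothesis by means of moduli spaces and a study of individual cases. Gachet shows that the movable cone is ``well-clipped'', that is, suitably cut out of a self-dual homogeneous cone by mirrors of reflections. She descends this structure using Coxeter groups and Jordan algebras, in a framework which also covers singular pairs and non-closed fields. The proof below uses none of these tools, nor even the Beauville--Bogomolov--Fujiki form.

Several ideas are borrowed. Slicing finitely many translates of a fundamental domain and then applying Looijenga's lemma is the plan of \cite{PS}. The conclusion of Lemma~\ref{lem:descent} appears, for well-clipped cones, in \cite[Theorem~1.8]{Gac}. The pigeonhole step adapts a standard argument of geometric group theory, by which centralizers in a proper cocompact action act cocompactly on fixed sets; see for instance \cite{Rua}. Finally, Lemmas~\ref{lem:proper}, \ref{lem:dirichlet} and~\ref{lem:finite} belong to Looijenga's reduction theory \cite[Theorem~3.8 and Application~4.14]{Loo}, and the use of Dickson's lemma follows \cite[Lemma~3.7]{Loo}. We give short direct proofs of all three, so that the descent can be checked in full here.

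\section{Preliminaries}

\subsection{Cones}\label{ss:cones}
Let $L$ be a free abelian group of finite rank, and set $V=L\otimes\R$. A cone in $V$ is \emph{rational polyhedral} if it is generated by finitely many vectors of $L$ or, equivalently, defined by finitely many weak rational linear inequalities. Finite sums and finite intersections of such cones are again rational polyhedral.

Let $C\subset V$ be a closed convex cone which contains no line and has non-empty interior $C^\circ$. Note that $C+C^\circ\subset C^\circ\subset C^+$. A linear form is \emph{positive} if it is positive on $C\setminus\{0\}$; such forms make up a non-empty open cone in $V^*$.

Let $\Gamma$ be a group acting linearly on $L$ and preserving $C$. We say that $(C,\Gamma)$ is \emph{of polyhedral type} if $C^\circ\subset\Gamma\cdot P$ for some rational polyhedral cone $P\subset C$. This holds in particular when $C^+$ has a rational polyhedral fundamental domain.

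\begin{lem}\label{lem:proper}
Let $\xi$ be a positive form, $v\in C^\circ$ and $c\in\R$. The set of $\gamma\in\Gamma$ with $\xi(\gamma v)\le c$ has finite image in $\GL(L)$.
\end{lem}

\begin{proof}
Choose a norm on $V$ with $\|x\|\le\xi(x)$ for $x\in C$. Choose $\varepsilon>0$ such that $v\pm u\in C$ whenever $\|u\|\le\varepsilon$. For such $u$ and for $\gamma$ as in the statement,
\[
2\|\gamma u\|\le\|\gamma(v+u)\|+\|\gamma(v-u)\|\le 2\xi(\gamma v)\le 2c .
\]
These $\gamma$ therefore act by integral matrices of bounded norm.
\end{proof}

\begin{lem}[Looijenga]\label{lem:dirichlet}
If $(C,\Gamma)$ is of polyhedral type, there is a positive form $\xi$ such that the Dirichlet domain
\[
D=\{x\in C\mid \xi(x)\le\xi(\gamma x)\text{ for all }\gamma\in\Gamma\}
\]
is a rational polyhedral fundamental domain for $\Gamma$ on $C^+$.
\end{lem}

\begin{proof}
We may replace $\Gamma$ by its image in $\GL(L)$.

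\emph{Choice of $\xi$.} Fix a positive form $\xi_0$ and a point $v\in C^\circ$. Let $U$ be the non-empty open set of forms $\xi$ such that $\xi-\xi_0$ and $2\xi_0-\xi$ are positive. If $\xi\circ\gamma=\xi$ for some $\xi\in U$, then $\xi_0(\gamma v)\le\xi(\gamma v)=\xi(v)\le2\xi_0(v)$. By Lemma~\ref{lem:proper}, only finitely many $\gamma$ fix a point of $U$. Avoiding finitely many proper subspaces, we find a rational $\xi\in U$ with $\xi\circ\gamma\ne\xi$ for all $\gamma\ne1$. We rescale it to be integral on $L$.

\emph{Moving a cone into $D$.} Let $Q\subset C$ be a cone generated by $w_1,\dots,w_k\in L$. The vectors $(\xi(\gamma w_1),\dots,\xi(\gamma w_k))$, for $\gamma\in\Gamma$, lie in $\N^k$. Dickson's lemma (the finite generation of monomial ideals) says that every $E\subset\N^k$ has a finite subset $E_0$ with $E\subset E_0+\N^k$. So there is a finite set $F\subset\Gamma$ such that each $\gamma\in\Gamma$ satisfies $\xi\circ\gamma\ge\xi\circ f$ on $Q$ for some $f\in F$. The rational polyhedral cones
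\[
Q_f=\{x\in Q\mid \xi(fx)\le\xi(f'x)\text{ for all }f'\in F\}
\]
therefore satisfy
\begin{equation}\label{eq:cut}
Q=\bigcup_{f\in F}Q_f\qquad\text{and}\qquad fQ_f\subset D .
\end{equation}
Every point of $C^+$ lies in some such $Q$, so $C^+\subset\Gamma\cdot D$. Now take for $Q$ a cone whose translates cover $C^\circ$. By \eqref{eq:cut}, the rational polyhedral cone $D'=\sum_{f\in F}fQ_f$ lies in $D$, and its translates cover $C^\circ$. Since $\Gamma$ is countable, $D'$ and $D$ have non-empty interior.

\emph{Conclusion.} Let $x$ be an interior point of $D$, and let $\gamma\ne1$. The non-zero form $\xi\circ\gamma-\xi$ is non-negative on $D$, so $\xi(\gamma x)>\xi(x)$, and hence $\gamma x\notin D$. This proves the required disjointness of interiors. It also shows that $x\in D'$, since the orbit of $x$ meets $D'\subset D$. Taking closures gives $D=D'$. Thus $D$ is rational polyhedral, so $D\subset C^+$ and $\Gamma\cdot D=C^+$.
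\end{proof}

These lemmas apply to any projective manifold $Y$ with $K_Y\equiv0$. We take for $L$ the group $N^1(Y)$ of divisors modulo numerical equivalence, and for $(C,\Gamma)$ one of the pairs
\begin{equation}\label{eq:pairs}
\bigl(\Nef(Y),\Aut(Y)\bigr),\qquad\bigl(\Mov(Y),\Bir(Y)\bigr).
\end{equation}
Here $\Mov(Y)$ is the closed convex cone generated by the linear systems without fixed components. Both cones contain the ample cone, and both lie in the pseudoeffective cone, which contains no line. Since $K_Y$ is nef, birational self-maps of $Y$ are isomorphisms in codimension one \cite[Corollary~3.54]{KM}. So they act on $N^1(Y)$ by push-forward, and they preserve $\Mov(Y)$.

\subsection{Basic facts on IHS manifolds}
An IHS manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a single symplectic form. We need two facts. The first is the starting point that we share with \cite{PS,Gac}.

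\begin{thm}[Markman, Amerik--Verbitsky]\label{thm:IHS}
If $Y$ is a projective IHS manifold, both pairs \eqref{eq:pairs} are of polyhedral type.
\end{thm}

For the movable cone, see \cite[Theorem~6.25]{Mar}. For the nef cone, see \cite{AV1,AV2} and \cite{MY} when $b_2(Y)\ge5$. Otherwise the Picard number is $1$, which is a trivial case, or $2$, for which see \cite{Ogu}. The second fact is well known.

\begin{lem}\label{lem:kernel}
If $Y$ is a projective IHS manifold, then $\Bir(Y)$ acts on $N^1(Y)$ with finite kernel.
\end{lem}

\begin{proof}
Embed $Y$ by a complete very ample linear system. Since $Y$ is simply connected, numerical and linear equivalence coincide on it. An element of the kernel thus preserves the linear system, and is induced by a projective transformation. The projective transformations preserving $Y$ form a linear algebraic group. Its Lie algebra embeds in $H^0(Y,T_Y)\cong H^0(Y,\Omega_Y^1)=0$, so it is finite.
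\end{proof}

\subsection{Basic facts on \'etale quotients}
Let $\pi\colon\X\to X=\X/G$ be the quotient of a projective manifold with $K_{\X}\equiv0$ by a finite group acting freely. Let $V=N^1(\X)_\R$, let $(C,\Gamma)$ be one of the pairs \eqref{eq:pairs} for $\X$, and let $(C_X,\Gamma_X)$ be the corresponding pair for $X$. Write $Z$ for the centralizer of $G$ in $\Gamma$. It preserves the rational subspace $V^G$ of invariant classes and the cone $C^G=C\cap V^G$.

\begin{lem}\label{lem:quotient}
If $(C^G,Z)$ is of polyhedral type in $V^G$, then $C_X^+$ has a rational polyhedral fundamental domain for $\Gamma_X$.
\end{lem}

\begin{proof}
We have $\pi_*\pi^*=|G|\cdot\mathrm{id}$ and $\pi^*\pi_*=\sum_{g\in G}g$. Hence $\pi^*\colon N^1(X)_\R\to V^G$ is an isomorphism defined over $\Q$, with inverse $\pi_*/|G|$. Both $\pi^*$ and $\pi_*$ preserve nef classes, by the projection formula. Both preserve movable classes, because $\pi$ is finite and a general member of a system without fixed components contains none of finitely many given prime divisors. So $\pi^*C_X=C^G$.

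Each element of $Z$ induces an element of $\Gamma_X$, and $\pi^*$ intertwines the two actions. Thus $(C_X,\Gamma_X)$ is of polyhedral type, and Lemma~\ref{lem:dirichlet} applies to it.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In the next two lemmas, $(C,\Gamma)$ is any pair of polyhedral type, in the sense of Section~\ref{ss:cones}, such that $\Gamma\to\GL(L)$ has finite kernel. We fix $\xi$ and $D$ as in Lemma~\ref{lem:dirichlet}.

\begin{lem}\label{lem:finite}
The set $S$ of elements of $\Gamma$ having a fixed point in $D\cap C^\circ$ is finite.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_k$ generate $D$. Suppose that $s\in\Gamma$ fixes $y\in D\cap C^\circ$. Write $y=\sum_{i\in I}a_iv_i$ with $I\subset\{1,\dots,k\}$ and all $a_i>0$, and put $v_I=\sum_{i\in I}v_i$. Then $v_I\in C^\circ$, because $v_I-\varepsilon y\in C$ for small $\varepsilon>0$. The form $\xi\circ s-\xi$ is non-negative at every $v_i$ and vanishes at $y$, so it vanishes at each $v_i$ with $i\in I$. Hence $\xi(sv_I)=\xi(v_I)$. There are finitely many sets $I$, and for each of them Lemma~\ref{lem:proper} leaves finitely many choices for $s$.
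\end{proof}

\begin{lem}\label{lem:descent}
Let $G\subset\Gamma$ be a finite subgroup, with centralizer $Z$. Then $(C^G,Z)$ is of polyhedral type in $V^G$.
\end{lem}

\begin{proof}
Averaging over $G$ shows that $V^G$ meets $C^\circ$. The interior of $C^G$ in $V^G$ is therefore $C^\circ\cap V^G$. For $\gamma\in\Gamma$, define $c_\gamma\colon G\to\Gamma$ by $c_\gamma(g)=\gamma^{-1}g\gamma$, so that
\begin{equation}\label{eq:coset}
c_\gamma=c_\delta\quad\Longleftrightarrow\quad\gamma\in Z\delta .
\end{equation}
By Lemma~\ref{lem:finite}, there are only finitely many maps $G\to S$. Let $c_{\gamma_1},\dots,c_{\gamma_r}$ be those of the form $c_\gamma$, and consider the rational polyhedral cone
\[
P=\sum_{j=1}^r\bigl(\gamma_jD\cap V^G\bigr)\subset C^G .
\]

Let $x\in C^\circ\cap V^G$, and write $x=\gamma y$ with $\gamma\in\Gamma$ and $y\in D\cap C^\circ$. Since $G$ fixes $x$, the group $\gamma^{-1}G\gamma$ fixes $y$. So $c_\gamma$ takes values in $S$, and by \eqref{eq:coset} we have $\gamma=z\gamma_j$ for some $z\in Z$ and some $j$. The point $z^{-1}x=\gamma_jy$ lies in $\gamma_jD$. It also lies in $V^G$, which $Z$ preserves. Hence $x\in zP$.
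\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\X/G$ be an Enriques manifold, and let $(C,\Gamma)$ be either of the pairs \eqref{eq:pairs} for $\X$. This pair is of polyhedral type by Theorem~\ref{thm:IHS}, and the action has finite kernel by Lemma~\ref{lem:kernel}. So $(C^G,Z)$ is of polyhedral type by Lemma~\ref{lem:descent}, and Lemma~\ref{lem:quotient} gives the fundamental domain for $X$.
\end{proof}

\begin{rmk}
In \cite{PS}, the hypothesis on $\Pic(\X)$ serves to show that $Z$ has finite index in $\Gamma$. The proof above does not need to control all the cosets $Z\gamma$. It only uses those for which $\gamma D$ meets $C^\circ\cap V^G$, and these are always finite in number.
\end{rmk}

\section{Further remarks and results}

We now prove Theorem~\ref{thm:etale}; nothing in this section is needed for Enriques manifolds. We keep the notation of Lemma~\ref{lem:quotient}. The only new difficulty is that the kernel $K$ of $\Gamma\to\GL(V)$ can be infinite. Let $Z'\subset\Gamma$ be the group of elements whose action on $V$ commutes with that of $G$.

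\begin{lem}\label{lem:index}
There are finitely many $u_1,\dots,u_m\in Z'$ such that $Z'=\bigcup_i Zu_iK$.
\end{lem}

\begin{proof}
Set $T=\Aut^0(\X)$. We use two results of Fujiki \cite{Fuj} and Lieberman \cite{Lie}. First, $T$ has finite index in the group of automorphisms fixing a given ample class. Second, $T$ is a compact complex torus if $\X$ is not uniruled, which holds here since $K_{\X}\equiv0$.

An element of $K$ is an isomorphism in codimension one sending an ample divisor to an ample divisor, so it is biregular. Hence $T$ is a normal subgroup of finite index in the group $H=KG\subset\Aut(\X)$.

We claim that there are finitely many homomorphisms $G\to H$ up to conjugation by $T$. As $H/T$ is finite, it suffices to consider the homomorphisms $\beta$ that agree modulo $T$ with a given one, $\alpha$. Let $G$ act on $T$ by conjugation through $\alpha$. Then $g\mapsto\beta(g)\alpha(g)^{-1}$ is a $1$-cocycle, and its class in $H^1(G,T)$ determines $\beta$ up to conjugation by $T$. Write $T=W/\Lambda$, where $W$ is the Lie algebra of $T$ and $\Lambda$ is a lattice. Since $H^i(G,W)=0$ for $i>0$, we get $H^1(G,T)\cong H^2(G,\Lambda)$. This group is finitely generated and killed by $|G|$, so it is finite. The claim follows.

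For $u\in Z'$, the homomorphism $c_u\colon g\mapsto u^{-1}gu$ takes values in $H$. By the claim, there are $u_1,\dots,u_m\in Z'$ such that every such $c_u$ equals $c_{u_it}$ for some $i$ and some $t\in T\subset K$. Then $u\in Zu_it$, as in \eqref{eq:coset}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
By assumption, the relevant pair $(C,\Gamma)$ is of polyhedral type. Apply Lemma~\ref{lem:descent} to the images of $\Gamma$ and $G$ in $\GL(V)$. We obtain a rational polyhedral cone $P\subset C^G$ whose $Z'$-translates cover the interior of $C^G$. Since $K$ acts trivially on $V$, Lemma~\ref{lem:index} shows that the $Z$-translates of $\sum_iu_iP\subset C^G$ cover it too. We conclude by Lemma~\ref{lem:quotient}.
\end{proof}

\begin{rmk}
Together with \cite{Pre}, Theorem~\ref{thm:etale} gives another proof of Conjecture~\ref{conj} for \'etale quotients of abelian varieties, a result due to Monti and Quedo \cite{MQ}.
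\end{rmk}

\end{document}
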